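# The fat minor conjecture holds whenever a forest is excluded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 𝒳 be a finite set of finite graphs that contains a forest. We prove that every graph with no K-fat minor in 𝒳 is quasi-isometric to a graph with no minor in 𝒳, with additive error O(K) and no multiplicative error. In particular, the fat minor conjecture of Georgakopoulos and Papasoglu holds for every forest. The main step shows that on graphs of bounded path-width the conjecture holds for every excluded graph. We also extend the quasi-geodesic obstruction theorems of Albrechtsen et al. from two trees to all subcubic trees.

## 1. Introduction

Graphs may be infinite, but excluded graphs are finite. For an integer K ≥ 1, a *K-fat model* of X in G is a family (M_a : a ∈ V(X) ∪ E(X)) of non-empty connected vertex sets such that

- M_v meets M_e whenever v is an end of e, and
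- d_G(M_a, M_b) ≥ K for all other pairs a ≠ b.

If such a model exists, X is a *K-fat minor* of G. The sets can be taken finite, and shrinking each M_e to a path gives the definition in [1].

A map φ: V(G) → V(H) is an *(L,C)-quasi-isometry* if

d_G(u,v)/L − C ≤ d_H(φu, φv) ≤ L·d_G(u,v) + C for all u, v,

and every vertex of H is within distance C of the image of φ.

The *fat minor conjecture* of Georgakopoulos and Papasoglu [2] says that for every finite set 𝒳 and every K, the graphs with no K-fat minor in 𝒳 are uniformly quasi-isometric to graphs with no minor in 𝒳.

### Previous results

Albrechtsen, Diestel, Elm, Fluck, Jacobs, Knappe and Wollan [1] proved the conjecture for {K₃, K_{1,3}}, {K_{1,3}} and {K₃, W}. Here W is the six-vertex tree with two vertices of degree 3. In these cases they also replaced fat minors by quasi-geodesic subdivisions.

The conjecture is also known for cycles [2, 3], stars [2], K_{2,3} [4], K₄⁻ [5], K₄ [6], K_{2,t} [7] (with additive error [8]), and disjoint unions of cycles [9]. It is false in general [10], even for K_{2,2,2} [11].

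For a general tree T, the best result is due to Nguyen, Scott and Seymour [12]: graphs with no K-fat T minor are quasi-isometric to graphs of bounded line-width. (Line-width equals path-width for finite graphs; see Section 4.) Their target graph thus excludes some larger tree, but possibly not T. They note that the conjecture is open for trees. In September 2026, Albrechtsen, Bonamy, Bourneuf and Davies [9, Section 12] conjectured that it holds for all forests.

### New results

We prove that conjecture in a stronger form.

**Theorem 1.** Let 𝒳 be a finite set of finite graphs, at least one of which is a forest. There is λ such that, for every K ≥ 1, every graph with no K-fat minor in 𝒳 is (1, λK)-quasi-isometric to a graph with no minor in 𝒳.

This covers all three families of [1]. The other members of 𝒳 are arbitrary and may themselves be counterexamples to the fat minor conjecture. The main ingredient is the following.

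**Theorem 2.** For all w, n, K there is L such that every graph G of line-width less than w is (L,L)-quasi-isometric to a graph H with this property: every graph on at most n vertices that is a minor of a subdivision of H is a K-fat minor of G.

We also extend the quasi-geodesic part of [1]. A subgraph Y of G is *c-quasi-geodesic* if d_Y ≤ c·d_G on V(Y), and *geodesic* if this holds with c = 1. A *(≥k)-subdivision* replaces every edge by a path of length at least k+1. *Subcubic* means of maximum degree at most 3.

**Theorem 3.** Let 𝒯 be a non-empty finite set of subcubic trees, and let c > 3. There is λ such that the following holds for every k ≥ 1. If G has no geodesic cycle longer than k and no c-quasi-geodesic (≥k)-subdivision of a member of 𝒯, then G is (1, λk)-quasi-isometric to a forest with no minor in 𝒯.

For the two trees K_{1,3} and W, [1] obtains c = 3 and small explicit constants, which we do not improve. Our constants λ are very large. Section 6 ends with examples showing that the quasi-geodesic statement fails in the full generality of Theorem 1.

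### Method

We allow some edges to be declared *long*. A long edge has length 1 for the purposes of quasi-isometry, but counts as a long path for the purposes of fatness. If all edges are long, every minor is fat. We reach that situation by bounded local surgery that creates no new small fat minor.

The surgery is justified by pumping. This combines two familiar tools: finite-state replacement of boundaried graphs, and pigeonholing along separations linked by disjoint paths (compare [13]).

## 2. Mixed graphs and replacement

Throughout Sections 2–4, fix n and K, and put ℓ = 3K(n+1). All constants may depend on n and K.

A *mixed graph* is a loopless multigraph in which each edge is *short* or *long*. Distances in a mixed graph ignore this distinction. The *realisation* |G| is obtained by replacing each long edge by a path of length ℓ. Let Fat(G) be the set of graphs on at most n vertices that are K-fat minors of |G|.

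**Lemma 4.** Suppose all edges of H are long. If X has at most n vertices and is a minor of a subdivision of H, then X ∈ Fat(H).

*Proof.* Fix branch sets for X. A subdividing vertex that is not a whole branch set can be contracted into a suitable neighbour without destroying the minor. Hence X is a minor of the graph H₁ obtained by replacing every edge of H by a path of length n+1. The graph |H| arises from H₁ by replacing every edge by a path of length 3K.

Take branch sets for X in H₁, and choose one connecting edge for each e ∈ E(X). In |H|, let M_e be the middle third of this edge. Let M_v be the subdivided branch set of v together with the adjacent outer thirds of the chosen edges. A path between two non-incident sets must traverse a whole third of some edge, so the model is K-fat. ∎

A *piece* is a mixed graph with a finite set ∂ of *boundary* vertices. Its other vertices form its *interior*. For pieces G and R with the same boundary, G ⊕ R is obtained by gluing them along it. For pieces with the same boundary, write H ≼ G if

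- **(D1)** Fat(H ⊕ R) ⊆ Fat(G ⊕ R) for every R, and
- **(D2)** min(K, d_{|H|}(x,y)) ≤ d_{|G|}(x,y) for all x, y ∈ ∂.

This relation is transitive. Write H ≡ G if H ≼ G and G ≼ H.

**Lemma 5.** For a fixed finite boundary, ≡ has finitely many classes.

*Proof.* Consider the properties "X is a K-fat minor" for X on at most n vertices, and "d(x,y) ≤ j" for j < K. They are expressible by monadic second-order formulas of some bounded quantifier rank ρ. Graphs with the boundary vertices as constants have finitely many rank-ρ types.

By the standard composition theorem (see [14]), the rank-ρ type of two graphs glued along their constants is determined by their two types. This holds for infinite graphs too, since the Ehrenfeucht–Fraïssé game can be played separately on the two sides. So pieces whose realisations have the same type are equivalent. ∎

Let L ≥ 1. Pieces G and H with the same boundary are *L-similar* if there are maps f: V(G) → V(H) and g: V(H) → V(G) such that

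- both fix the boundary pointwise,
- both send adjacent vertices to vertices at distance at most L, and
- gf and fg move each vertex a distance of at most L.

Then f is an (L, 2L)-quasi-isometry. An L-similarity and an L′-similarity compose to a 2LL′-similarity.

A *subpiece* of a piece G is a subgraph with its own boundary, such that its interior avoids the boundary of G and it contains all edges of G incident with its interior.

**Lemma 6.** Let (G_i) be edge-disjoint subpieces of G, none containing an interior vertex of another. Obtain H by replacing each G_i by a piece H_i with the same boundary.

(a) If H_i ≼ G_i for all i, then H ≼ G.

(b) If H_i is L-similar to G_i for all i, then H is L-similar to G.

*Proof.* For (b), combine the given maps and use the identity elsewhere.

For (a), fix R. Let G^I arise from G ⊕ R by making only the replacements with i ∈ I. Consider a path of length less than K in |G^I| whose ends are not interior to any unreplaced |G_i|. By (D2), it can be turned into a walk in |H ⊕ R| with the same ends that is no longer. Taking I empty and R edgeless gives (D2) for H and G.

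Now take a finite K-fat model in |H ⊕ R|, with a spanning tree for each of its sets. Let I be the finite set of indices i for which these trees use an edge or an interior vertex of |H_i|. By the previous paragraph, the model is K-fat in |G^I|. Undoing these finitely many replacements one at a time proves (D1). ∎

A *contraction* of a piece contracts disjoint connected sets, each containing at most one boundary vertex. Boundary vertices keep their names, loops are deleted, and parallel edges are kept. If each set induces a subgraph of diameter at most r, the result is (2r+1)-similar to the original.

**Lemma 7.** We have H ≼ G if H is obtained from G by any of the following operations:

(a) a contraction;

(b) deleting long edges, and then isolated interior vertices;

(c) replacing a subpiece Z with boundary {x,y} by a long edge xy, where Z is connected, has only short edges, and satisfies d_Z(x,y) ≥ ℓ.

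*Proof.* In (a), |H ⊕ R| is a contraction of |G ⊕ R|. Contraction does not increase distances, so the preimage of a K-fat model is a K-fat model.

In (b), |H ⊕ R| is a subgraph of |G ⊕ R|, and no path of length less than K between its vertices uses anything deleted.

In (c), first delete all of Z except a shortest x–y path in Z. This changes no distance between the remaining vertices of |G ⊕ R|. Then contract that path to length ℓ, which gives |H ⊕ R|.

In each case both (D1) and (D2) follow. ∎

## 3. The cutting lemma

A *separation* of a graph is a pair (A,B) of vertex sets such that every vertex and every edge lies within A or within B. Its *order* is the size of A ∩ B. An *A–B path* meets A only in its first vertex and B only in its last.

A *w-layering* of a graph is a partition of its vertices into possibly empty *layers* Λ_i, indexed by consecutive integers, together with *gates* Γ_i ⊆ Λ_i of size at most w. We require every edge to have both ends in Λ_i ∪ Γ_{i+1} for some i. Put

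A_i = Γ_i ∪ ⋃_{j<i} Λ_j and B_i = ⋃_{j≥i} Λ_j.

Then (A_i, B_i) is a separation with A_i ∩ B_i = Γ_i. For i < j, every A_i–B_j path runs from Γ_i to Γ_j inside B_i ∩ A_j and has length at least j − i.

**Lemma 8.** For all w and s there is N ≥ 2 with the following property. Let W be a piece whose boundary ∂ has size at most s, and let S ⊆ ∂. Let Λ₀, …, Λ_N be a w-layering of W − S with ∂ ∖ S ⊆ Λ₀ ∪ Λ_N. Suppose at most b vertices of W are incident with short edges. Then there is a piece W′ ≼ W such that

1. W′ is 6(2b+1)-similar to W;
2. at most 2b vertices of W′ are incident with short edges;
3. no path of short edges in W′ − S joins ∂ ∩ Λ₀ to ∂ ∩ Λ_N.

It is essential that N does not depend on b.

*Proof.* By Lemma 5, let κ bound the number of ≡-classes for any boundary of size at most s + 2w. Put m = κ(ℓ+3) + 1. We apply Ramsey's theorem for pairs twice, each time with w+1 colours. Choose N so large that, starting from {1, …, N−1}, at least m+1 indices survive both applications.

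**Step 1: spines.** For 1 ≤ i < j ≤ N−1, let Σ(i,j) be the graph on B_i ∩ A_j formed by the short edges of W within that set. A component of Σ(i,j) is *crossing* if it meets both Γ_i and Γ_j. There are at most w crossing components.

By Ramsey's theorem, choose a large set I of indices such that the number of crossing components is the same for all i < j in I. Let p = min I and q = max I.

*Claim 1. Let Z be a crossing component of Σ(p,q), and let i < j be in I. Then Z ∩ A_i lies in one component of Z[A_j], and Z ∩ B_j lies in one component of Z[B_i].*

Every crossing component of Σ(p,q) contains an A_i–B_j path, and hence contains a crossing component of Σ(i,j). Since the numbers agree, Z contains exactly one, say Z′. From any vertex of Z ∩ A_i, follow a path in Z until it first reaches B_j. This path stays in A_j and meets Z′, which lies in Z[A_j]. This proves the first assertion, and the second is symmetric.

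A *spine* is a crossing component of Σ(p,q) that sends no short edge to S. Obtain W₁ from W by treating every other component of Σ(p,q) as follows. If it sends a short edge to S, contract it into one vertex of S to which it sends one. Otherwise contract it to a single vertex.

Obtain W₂ from W₁ by also contracting each spine to a vertex, and let Ω be the set of these at most w vertices. Both W₁ and W₂ are contractions of W. Every non-trivial contracted set has at most b vertices, so W₂ is (2b+1)-similar to W. We regard edges of W₂ also as edges of W₁ and W.

Call the vertices of A_p ∖ B_p *far left*, and those of B_q ∖ A_q *far right*. These sets contain Λ₀ and Λ_N respectively, and the contractions do not touch them. By construction:

**(1)** Every short edge of W₂ has both ends in S, or has a far left or far right end.

**Step 2: linked separations away from the spines.** Let F = W₂ − (S ∪ Ω). For i ∈ I, let A′_i and B′_i be the sets of vertices of F whose preimages in W meet A_i and B_i, respectively. These preimages are connected in W − S. Hence (A′_i, B′_i) is a separation of F of order at most w.

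By Ramsey's theorem there are i₀ < … < i_m in I and t ≤ w such that, for any two i < j of these indices, the maximum number of disjoint A′_i–B′_j paths in F is t. From now on, write A(r), B(r), A′(r), B′(r) for the sets with index i_r. Fix disjoint A′(0)–B′(m) paths P₁, …, P_t in F.

For 1 ≤ r ≤ m, Menger's theorem gives a separation (C,D) of F of order t with A′(r−1) ⊆ C and B′(r) ⊆ D. Put

C_r = C ∩ A′(r), D_r = D ∩ B′(r−1), T_r = C_r ∩ D_r.

Then

A′(r−1) ⊆ C_r ⊆ A′(r) and B′(r) ⊆ D_r ⊆ B′(r−1).

The pair (C_r, D_r) is again a separation. Indeed, a vertex or edge lying within neither A′(r−1) nor B′(r) lies within both B′(r−1) and A′(r).

The set T_r has at most t vertices and meets every P_h. So it consists of exactly one vertex of each P_h. As r grows, C_r increases and D_r decreases. Far left vertices lie in C_r ∖ D_r, and far right vertices lie in D_r ∖ C_r.

**Step 3: splitting the spines.** Call an edge of W₂ *r-left* if one of the following holds:

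- it has an end in C_r ∖ D_r;
- both its ends lie in S;
- both its ends lie in S ∪ Ω ∪ T_r, and as an edge of W it has both ends in S ∪ A(r).

Call all other edges of W₂ *r-right*. Every r-left edge is r′-left for r′ ≥ r.

Let W⁻_r be the graph on S ∪ Ω ∪ C_r formed by the r-left edges. Let W⁺_r be the graph on S ∪ Ω ∪ D_r formed by the r-right edges. We need the following fact.

**(2)** Suppose an edge of W₂, viewed in W, has an end v in a spine. If the edge is r-left, then v ∈ A(r). If it is r-right, then v ∈ B(r−1).

To see this, suppose first that the edge has an end in C_r ∖ D_r. The corresponding end in W lies outside B(r), so v ∈ A(r). Similarly, an end in D_r ∖ C_r lies outside A(r−1) in W, so v ∈ B(r−1). In the remaining case both ends lie in S ∪ Ω ∪ T_r. Then an r-left edge has v ∈ A(r) by definition, while an r-right edge has an end in B(r) ∖ A(r), so v ∈ B(r) ⊆ B(r−1).

For r ≤ r′, define a piece J(r,r′) with boundary ∂ as follows. Take disjoint copies of W⁻_r and W⁺_{r′}, and

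- identify the two copies of S;
- for each h, identify the vertex of T_r on P_h with the vertex of T_{r′} on P_h;
- join the two copies of each vertex of Ω by a new long edge.

*Claim 2. If r′ ≥ r + ℓ + 3, then J(r,r′) ≼ W.*

For each spine Z, use Claim 1 to define two subgraphs. Let X_Z be the component of Z[A(r+1)] containing Z ∩ A(r). Let Y_Z be the component of Z[B(r′−2)] containing Z ∩ B(r′−1). Their distance in Z is at least i_{r′−2} − i_{r+1} ≥ ℓ.

Let Q_h be the subpath of P_h from T_r to T_{r′}. The path P_h lies in C_r ∖ D_r before its vertex in T_r, and in D_r ∖ C_r after it. The same holds for r′. Hence Q_h meets C_r only in its first vertex and D_{r′} only in its last. It lies in D_r ∩ C_{r′}, so it avoids ∂. Also, C_r ∩ D_{r′} = T_r ∩ T_{r′} consists exactly of the vertices of the trivial paths Q_h.

In W₁, keep only the r-left edges, the r′-right edges, the edges of the spines and the edges of the paths Q_h. By (1), every deleted edge is long. The vertices of F outside C_r ∪ D_{r′} ∪ ⋃Q_h are now isolated interior vertices. Delete them.

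Next contract each Q_h, each X_Z and each Y_Z. By (2), the r-left edges meet Z only in X_Z, and the r′-right edges meet Z only in Y_Z. So what remains of Z is a subpiece as in Lemma 7(c), and we replace it by a long edge. The result is exactly J(r,r′). Claim 2 now follows from Lemma 7.

**Step 4: pumping.** Regard W⁺_r as a piece with boundary S ∪ Ω ∪ T_r ∪ (∂ ∩ Λ_N), where the vertex of T_r on P_h is given the name h. These pieces have a common boundary of size at most s + 2w.

By the choice of m, there are r and r′ ≥ r + ℓ + 3 with W⁺_r ≡ W⁺_{r′}. Put W′ = J(r,r). Lemma 6(a) and Claim 2 give

W′ = J(r,r) ≼ J(r,r′) ≼ W.

Contracting the new long edges of W′ gives W₂. This proves assertions 1 and 2.

Suppose a path violates assertion 3. By (1), each of its edges either has a far left end and is r-left, or has a far right end and is r-right. Its first edge is of the first kind and its last edge is of the second. So some vertex v of the path is incident with edges of both kinds.

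Since v ∉ S, we have v ∈ T_r. The preimage of v is a component of Σ(p,q) with both a far left and a far right neighbour, so it meets Γ_p and Γ_q. But every crossing component was contracted into S ∪ Ω. This contradiction proves assertion 3. ∎

## 4. Proof of Theorem 2

A *w-representation* of a graph assigns to each vertex v a non-empty interval I_v of a linearly ordered set. Adjacent vertices must have intersecting intervals, and each point may lie in at most w intervals. A graph has *line-width less than w* if it has a w-representation.

**Lemma 9.** Let w ≥ 1. A connected graph with a w-representation has a w-layering (Λ_i : i ∈ ℤ) in which each Λ_i ∖ Γ_i induces a graph with a (w−1)-representation.

*Proof.* Replace each point by two consecutive points, so that no interval is a singleton. For an initial segment C of the order, let Γ(C) be the set of vertices whose intervals meet both C and its complement. Any finitely many of these intervals have a common point, so Γ(C) has at most w vertices.

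Choose C₀ with Γ(C₀) ≠ ∅, and define nested initial segments by

C_{i+1} = C_i ∪ ⋃_{v∈Γ(C_i)} I_v for i ≥ 0,

C_{i−1} = C_i ∖ ⋃_{v∈Γ(C_i)} I_v for i ≤ 0.

Put Γ_i = Γ(C_i), Δ_i = C_{i+1} ∖ C_i, and Λ_i = Γ_i ∪ {v : I_v ⊆ Δ_i}. Consecutive gates are disjoint by construction. Since the I_v are intervals, all gates are pairwise disjoint, and hence so are the Λ_i.

The interval of a vertex in Λ_i lies in Δ_{i−1} ∪ Δ_i. A vertex whose interval meets Δ_j lies in Λ_j ∪ Γ_{j+1}. So every edge with an end in ⋃Λ_i has both ends in some Λ_j ∪ Γ_{j+1}. By connectedness the Λ_i cover the graph, and they form a w-layering.

Every point of Δ_i lies in the interval of a vertex of Γ_i ∪ Γ_{i+1}. It therefore lies in at most w−1 intervals of vertices of Λ_i ∖ Γ_i. ∎

**Proposition 10.** For all w and s there is L with the following property. Let G be a piece whose boundary S has size at most s, such that G − S has a w-representation. Then some piece H ≼ G is L-similar to G and has no short edge with an end outside S.

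*Proof.* We use induction on w, for all s at once. If w = 0, then G − S is empty and we take H = G.

Let w ≥ 1. By Lemma 6 we may treat the components of G − S separately, so assume G − S is connected. Take a layering of G − S from Lemma 9. We modify G in three rounds.

*Round 1.* Let G_i be the subpiece with interior Λ_i ∖ Γ_i and boundary S ∪ Γ_i ∪ Γ_{i+1}, whose edges are those incident with its interior. Replace every G_i using the induction hypothesis for (w−1, s+2w), and call the result G′.

Then G′ − S has a w-layering with the same gates, whose layers we again call Λ_i. Every short edge of G′ has both ends in S ∪ ⋃Γ_i.

*Round 2.* Take N from Lemma 8 for (w, s+2w), and put b = s + (N+1)w. For a ∈ ℤ, let W_a be the subpiece of G′ with

- interior (Λ_{aN} ∪ … ∪ Λ_{aN+N−1}) ∖ Γ_{aN}, and
- boundary S ∪ Γ_{aN} ∪ Γ_{aN+N},

whose edges are those incident with its interior. Lemma 8 applies to W_a, with Γ_{aN+N} as the last layer. Replace every W_a by the resulting piece W′_a, and call the result G″.

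Consider the graph formed by the vertices and short edges of G″ − S. Edges belonging to no W′_a lie within a single gate Γ_{aN}. So, by assertion 3 of Lemma 8, each component of this graph meets at most one of the gates Γ_{aN}. By assertion 2, each component has at most 4b + w vertices.

*Round 3.* If such a component sends a short edge to S, contract it into one vertex of S to which it sends one. Otherwise contract it to a single vertex. The contracted sets have diameter at most 2(4b+w). In the resulting piece H, all short edges lie within S.

By Lemmas 6 and 7, H ≼ G″ ≼ G′ ≼ G. Each round is a similarity whose constant is bounded in terms of w and s. ∎

*Proof of Theorem 2.* Regard G as a piece with empty boundary and only short edges, so that |G| = G. Proposition 10 gives a boundedly similar mixed graph H with only long edges and with Fat(H) ⊆ Fat(G). By Lemma 4, the simple graph underlying H is as required. ∎

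## 5. Proof of Theorem 1

We use three known results, all valid for infinite graphs. The conventions for fatness and quasi-isometry in the cited papers differ from ours only by changes of constants.

**(A)** [12, 1.4] For every finite tree T and every K, there are w, L, C such that every graph with no K-fat T minor is (L,C)-quasi-isometric to a graph of line-width less than w.

**(B)** [15; 16, 4.1] For every finite forest F, the graphs with no F minor have bounded line-width.

**(C)** [17, 2.1] For all L, C, w there are C′ and M with the following property. If φ is an (L,C)-quasi-isometry from G to a graph H of line-width less than w, then there are edge lengths ω: E(H) → {0, …, M} for which φ is a (1,C′)-quasi-isometry from G to (H,ω).

Let G have no K-fat minor in 𝒳. As in [10], we pass to the power G^K, in which distinct vertices are adjacent when their distance in G is at most K. Its metric is ⌈d_G/K⌉.

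The graph G^K has no 3-fat minor in 𝒳. Otherwise, replace each set of a 3-fat model by its ⌊K/2⌋-neighbourhood in G. The sets become connected in G. Non-incident sets were at distance more than 2K in G, so they remain at distance more than K, a contradiction.

From here on, all constants depend only on 𝒳.

Let F ∈ 𝒳 be a forest. By (A), applied to a tree containing F, the graph G^K is quasi-isometric to a graph G₀ of bounded line-width. For some constant K₀, the graph G₀ has no K₀-fat minor in 𝒳. Indeed, a sufficiently fat model could be mapped back by a quasi-inverse and thickened to a 3-fat model in G^K.

Apply Theorem 2 to G₀ and compose the two maps. We obtain a quasi-isometry φ, with bounded constants, from G^K to a graph H such that no subdivision of H has a minor in 𝒳. By (B), H has bounded line-width. So (C) provides ω, C′ and M.

Obtain H′ from H by replacing each edge e with ω(e) > 0 by a path of length Kω(e), and then contracting the edges of length 0. The graph H′ is a minor of a subdivision of H, so it has no minor in 𝒳. Let φ′: V(G) → V(H′) be the map induced by φ. Then

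d_{H′}(φ′u, φ′v) = K·d_{(H,ω)}(φu, φv).

This differs from K⌈d_G(u,v)/K⌉ by at most KC′, and hence from d_G(u,v) by at most K(C′+1). Every vertex of H′ is within distance K(M+C′) of the image of φ′. Theorem 1 follows with λ = C′ + M + 1. ∎

## 6. Quasi-geodesic subdivisions

We now prove Theorem 3. We may assume that G is connected and that every tree in 𝒯 has an edge. In Lemmas 11–13, G is connected and has no geodesic cycle longer than k. We use one lemma from [1].

**Tripod lemma** [1, Lemma 4.3]. If P is a geodesic path and Q is a shortest path from a vertex to P, then P ∪ Q is 3-quasi-geodesic.

We will build abstract trees Y by gluing copies of subgraphs of G. Once d_Y ≤ c·d_G is verified, the natural map from Y to G is injective, so Y is a subgraph of G. Subtrees of a c-quasi-geodesic tree are again c-quasi-geodesic.

Let m be a vertex of a geodesic path P. Call (P,m) *ρ-bypassed* if some walk between the ends of P stays at distance at least ρ from m. This is a failure of Manning's bottleneck property [3].

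**Lemma 11.** Let h ≥ k be even, and let (P,m) be 6h-bypassed. Then there is a path Q of length h such that

- Q is a shortest path from its first vertex to P,
- Q ends within distance 7h of m, and
- (Q,m′) is (h/2)-bypassed, where m′ is the midpoint of Q.

*Proof.* Number the vertices p_i of P consecutively, with p₀ = m. Let A be the h-neighbourhood of P. For v ∈ A, choose a nearest vertex p_{π(v)} of P.

Call a component U of G − A *narrow* if π varies by at most 4h on its neighbourhood N(U). Extend π to each narrow U as a constant, equal to one of its values on N(U). Let A⁺ be the union of A and the narrow components. Along each edge of G[A⁺], π changes by at most 4h.

Let E₀ be the cut of G[A⁺] between {π ≤ 0} and {π > 0}. Every edge of E₀ has an end in A within distance 5h of m. So the bypass uses no edge of E₀, while P uses exactly one. Hence some cycle contains an odd number of edges of E₀.

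A shortest such cycle is geodesic, since a shortcut would split it into two shorter closed walks, one of them odd. It therefore has length at most h. It is not contained in G[A⁺], because cycles meet cuts evenly. So it contains a vertex z ∈ N(U) for some component U that is not narrow. We have d(z,m) ≤ 6h and d(z,P) = h.

Choose z′ ∈ N(U) with |π(z′) − π(z)| > 2h. Let Q and Q′ be geodesics from z to p_{π(z)} and from z′ to p_{π(z′)}. Walk from z through U to z′, down Q′, and along P to p_{π(z)}.

Since d(m′,P) = h/2, the parts of this walk in U ∪ N(U) and in P stay at distance at least h/2 from m′. The vertices of Q′ are at distance at least 2h − h − h/2 = h/2 from m′. ∎

Let Ψ₀ be an edge rooted at one end. Obtain Ψ_d from two copies of Ψ_{d−1} by identifying their roots and joining that vertex to a new root. Every finite subcubic tree is a subgraph of some Ψ_d.

**Lemma 12.** For each d there is an integer a_d, depending only on d and c, with the following property. If (P,m) is a_d k-bypassed, then there is a c-quasi-geodesic tree Y ⊇ P such that

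- d_Y(v,m) ≤ a_d k for all v ∈ Y − P, and
- for each end x of P, Y contains a (≥k)-subdivision of Ψ_d rooted at x.

*Proof.* For d = 0, take a₀ = 1 and Y = P.

Let d ≥ 1. Choose an integer μ ≥ 2 with 4/(μ−1) ≤ c − 3. Put ε = a_{d−1}k, h = 2με and a_d = 60μa_{d−1}, so that a_d k = 30h.

The path P is 18h-bypassed at each of its two vertices at distance 12h from m. Apply Lemma 11 at these vertices to get paths Q₁ and Q₂, with midpoints m₁, m₂ and ends f₁, f₂ on P. Then d(f₁,f₂) ≥ 10h and d(f_i,m) ≤ 19h.

Apply induction to (Q_i, m_i) to get trees Y_i. Every vertex of Y_i is within distance h of f_i in Y_i. Obtain Y by gluing Y₁ and Y₂ to P at f₁ and f₂. Both listed properties hold, so it remains to compare distances.

Pairs within one Y_i are handled by induction, and pairs within P ∪ Q_i by the tripod lemma.

If u ∈ Y₁ and v ∈ Y₂, then d_Y(u,v) ≤ d(f₁,f₂) + 2h and d_G(u,v) ≥ d(f₁,f₂) − 2h. The ratio is at most 3/2.

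If u ∈ P and v ∈ Y_i − Q_i, then d_G(u,v) ≥ h/2 − ε = (μ−1)ε. Hence

d_Y(u,v) ≤ 3d_G(u,m_i) + ε ≤ 3d_G(u,v) + 4ε ≤ c·d_G(u,v). ∎

**Lemma 13.** Let Δ ≥ k and n ≥ 2 be integers, and suppose no pair (P,m) is Δ-bypassed. Put D = 4Δ and K = (5n+4)D. Then G has no K-fat K₃ minor. Moreover, if a subcubic tree T with between 2 and n vertices is a K-fat minor of G, then G contains a 3-quasi-geodesic (≥k)-subdivision of T.

*Proof.* We use the layering partition (see [4]). Fix a vertex o, and call d(o,v) the *level* of v. Two vertices of level j are equivalent if they are joined by a path through levels at least j. The classes form a tree Θ under adjacency. Let φ: V(G) → V(Θ) be the quotient map.

Let u and v be equivalent vertices of level j. We show that d(u,v) ≤ D, which is clear if j < Δ. Otherwise let z be the vertex of level j − Δ on an o–u geodesic. Walk from o to v along a geodesic, and then to u through levels at least j. This walk has a vertex z′ with d(z,z′) < Δ. The level of z′ is strictly between j − 2Δ and j, so z′ lies on the o–v geodesic. Hence d(u,v) ≤ Δ + Δ + 2Δ = D.

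Following geodesics towards o until they reach a common class now gives, for all u and v,

d_Θ(φu, φv) ≤ d_G(u,v) ≤ d_Θ(φu, φv) + D.

Thus φ maps K-fat models to (K−D)-fat models. Since Θ is a tree, this excludes K₃.

Suppose T is a K-fat minor of G. As T is subcubic, Θ contains a subdivision of T whose branch vertices t_v ∈ φ(M_v) are pairwise at distance at least K − D. Obtain T₀ from T by suppressing the vertices of degree 2. Partition the edges of T₀ into paths T₁, T₂, …, where T₁ joins two leaves and each later path joins a leaf to an inner vertex of an earlier path, its *parent*.

For each leaf u, choose y_u ∈ φ⁻¹(t_u). Let P₁ be a geodesic between the vertices chosen for the ends of T₁. If T_j joins the leaf u to the vertex v of its parent T_i, let P_j be a shortest path from y_u to P_i, and let y_v be its last vertex.

We claim that d_Θ(φy_v, t_v) ≤ D. Let x and x′ be the ends of P_i. By induction, φx, φx′ and t_u lie in three different components of Θ − t_v. There are two cases.

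- If φy_v lies in the component of t_u, then d_Θ(φx,φx′) + 2d_Θ(t_v,φy_v) ≤ length(P_i) ≤ d_Θ(φx,φx′) + D.
- Otherwise, since P_i meets φ⁻¹(t_v), we have d_Θ(t_u,t_v) + d_Θ(t_v,φy_v) ≤ length(P_j) ≤ d_Θ(t_u,t_v) + D.

The claim follows in both cases.

Consequently |d_G(y_u,y_v) − d_Θ(t_u,t_v)| ≤ 3D for all u, v ∈ T₀. Since K − D > 6D, the vertices y_v occur on each P_j in the order prescribed by T_j. Gluing the P_j at these vertices gives a subdivision Y of T₀ in which every subdivided edge has length at least K − 4D = 5nD. As 5nD ≥ n(k+1), the tree Y is a (≥k)-subdivision of T.

For leaves u and v we have

d_Y(y_u,y_v) ≤ d_Θ(t_u,t_v) + 3nD ≤ d_G(y_u,y_v) + 3nD.

Any two vertices of Y lie on a path between leaves, so the triangle inequality gives d_Y ≤ d_G + 3nD for all pairs. For pairs with d_Y ≥ 5nD this implies d_Y ≤ 3d_G. A shorter path in Y contains at most one vertex of degree 3. It therefore lies in one P_j, or in the union of one P_j with its parent path, and the tripod lemma applies. ∎

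*Proof of Theorem 3.* Choose d such that Ψ_d contains a member of 𝒯. By Lemma 12, no pair (P,m) is a_d k-bypassed. By Lemma 13, G has no K-fat minor in 𝒯 ∪ {K₃}, where K is a constant multiple of k. Now apply Theorem 1. ∎

### Limits of the quasi-geodesic statement

*The trees must be subcubic.* Let T have a vertex of degree at least 4. Long subdivisions of a subcubic tree with a T minor have arbitrarily fat T minors. Yet they contain no cycle and no subdivision of T.

*Without the hypothesis on cycles, the statement fails even if the target need not be a forest.* Let T be the ten-vertex tree whose centre has three neighbours, each adjacent to two leaves. Take a 4-cycle v₁v₂v₃v₄. Attach a leaf to each of v₃ and v₄. Attach to each of v₁ and v₂ a new vertex carrying two leaves. Obtain G by replacing v₁v₂ by a path P of length M > 33D², and each of the other eleven edges by a path of length D. As in Lemma 4, T is a ⌊D/3⌋-fat minor of G.

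Deleting any edge of P leaves a tree whose vertices of degree 3 all lie on one path. So every subdivision of T in G contains P. If such a subdivision is c-quasi-geodesic, then c ≥ M/(3D) > 11D, while one of its subdivided edges has length at most 11D.

Thus G has no c-quasi-geodesic (≥c)-subdivision of T for any c. But as D grows, these graphs are not uniformly quasi-isometric to graphs with no T minor. Fat minors therefore cannot be replaced by quasi-geodesic subdivisions in Theorem 1, even for a single subcubic tree.
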